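\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,hyperref}
\hypersetup{hidelinks}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}
\def\U{{\mathcal U}}
\def\X{{\mathcal X}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\x{{\bf x}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\adj}{adj}

\title[Positivity for linear LP algebras]{Positivity for linear Laurent phenomenon algebras with arbitrary nonnegative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laurent positivity was recently established for the Laurent phenomenon (LP) algebras attached to directed graphs. We prove it for every LP algebra having a linear seed with nonnegative coefficients, without any genericity assumption. Over an ordered unique factorisation domain, all Laurent coefficients lie in the semiring generated by the positive divisors of the initial coefficients. The cluster monomials then form an atomic basis. We also show that every LP algebra of finite type has a polytopal cluster complex.
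\end{abstract}

\maketitle

\section{Introduction}
In a cluster algebra~\cite{FZ}, each cluster variable is a Laurent polynomial with nonnegative coefficients in every cluster~\cite{LS,GHKK}. The Laurent phenomenon (LP) algebras of Lam and Pylyavskyy~\cite{LP1} allow arbitrary irreducible exchange polynomials. They keep the Laurent property, but positivity can fail.

An LP algebra over a unique factorisation domain (UFD) $R$ is \emph{linear} if it has a seed with cluster $X=(X_1,\dots,X_n)$ and exchange polynomials
\begin{equation}\label{eq:seed}
F_i=b_{i0}+\sum_{j\in[n]\setminus\{i\}}b_{ij}X_j,\qquad b_{ij}\in R.
\end{equation}
It is a \emph{graph LP algebra} if the $b_{i0}=A_i$ are independent indeterminates and the other $b_{ij}$ are $0$ or $1$. Lam and Pylyavskyy made two positivity conjectures for graph LP algebras, and proposed extending them to linear LP algebras under a positivity constraint on the coefficients~\cite[Section~7]{LP2}.

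The graph case is now settled. Glew~\cite{Gl} proved Laurent positivity. Glew and Pylyavskyy~\cite{GP} proved that the basis of cluster monomials~\cite{DKW} has nonnegative structure constants, and they report that Tang has shown this basis to be atomic. The identities of~\cite{GP} allow independent edge weights, but mutation of weighted seeds is not treated there. For general linear seeds, Daisey~\cite{Da} proved finite type. We prove the proposed extension of both conjectures.

\begin{theorem}\label{thm:main}
Let $R$ be an ordered UFD, and let $\A$ be an LP algebra over $R$ with a seed~\eqref{eq:seed} in which all $b_{ij}\ge0$. Let $R_+$ be the subsemiring of $R$ generated by the positive divisors of the nonzero $b_{ij}$. After changing the signs of some cluster variables, the following hold.
\begin{enumerate}
\item In every cluster, the Laurent expansion of every cluster variable has coefficients in $R_+$.
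\item The cluster monomials form an $R$-basis of $\A$. An element of $\A$ has coefficients in $R_+$ in every cluster if and only if it is an $R_+$-linear combination of cluster monomials. In particular, the structure constants lie in $R_+$.
\end{enumerate}
\end{theorem}

Taking $R=\Z$ or $R=\R$ covers all linear seeds with nonnegative numerical coefficients. Ordering $\Z[A_1,\dots,A_n]$ so that every $A_i>0$ recovers the graph case and allows multiple edges. The divisors in the definition of $R_+$ cannot be omitted. Over $\Z[A]$, the seed $F_1=1+A+X_2$, $F_2=1+A^3+X_1$ has the cluster variable
\[
\frac{1+A^3+X_1+(1-A+A^2)X_2}{X_1X_2}.
\]

The theorem does not follow by specialising generic coefficients, since common factors are then cancelled during mutation and the clusters change. For example, take $F_1=1+X_2+X_3$, $F_2=1+X_1+X_3$ and $F_3=1+2X_1+X_2$. Mutating in directions $1,2,3,1$ gives the cluster
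\[
\frac{(1+X_1)(1+2X_1+X_2)+(1+2X_1)X_3}{X_1X_2X_3},\quad
\frac{1+X_1+X_2+X_3}{X_1X_2},\quad
\frac{1+2X_1+X_2+X_3}{X_1X_3}.
\]
It contains no $X_i$ and no $F_i/X_i$, so no activation sequence in the sense of~\cite{LP2,Gl} yields it.

Our proof does not classify the clusters. We show that the prime factors of certain minors are positive in a whole class of coordinate systems. A bad coefficient is moved by mutations until it lies on a face of a Newton polytope, where induction on dimension applies. This way of following a coefficient is modelled on the broken lines of~\cite{GHKK}.

Section~\ref{sec:val} describes the valuations that we use. Section~\ref{sec:linear} attaches a triangular system to a linear seed, and Section~\ref{sec:charts} studies its charts. Section~\ref{sec:pos} proves Laurent positivity. Section~\ref{sec:basis} treats cluster monomials in any LP algebra of finite type. It completes Theorem~\ref{thm:main} and also proves the polytopality conjecture~\cite[Conjecture~7.6]{LP2}.

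\section{Weights and divisors}\label{sec:val}

Let $K=\Frac(R)$ and $\F=K(X_1,\dots,X_n)$. For a tuple $t=(t_1,\dots,t_n)$ of free generators of $\F$, put $L(t)=R[t_1^{\pm1},\dots,t_n^{\pm1}]$. A \emph{mutation} of $t$ replaces one entry $t_k$ by $\phi/t_k$, where the \emph{factor} $\phi$ is a nonzero Laurent polynomial over $R$ in the other entries. A \emph{monomial change} replaces $t$ by a tuple with the same Laurent ring. A \emph{coordinate system} is a tuple obtained from $X$ by these operations.

For $w\in\R^n$ and $0\neq f=\sum c_at^a$, let $w(f)$ be the least value of $\langle w,a\rangle$ with $c_a\ne0$. The \emph{face} $\ini_wf$ is the sum of the terms attaining it. Both notions extend multiplicatively to $\F^\times$. We call the resulting valuation $w$ a \emph{weight}.

\begin{lemma}\label{lem:weights}
The set of weights is the same for all coordinate systems. Fix a weight $w$, and write $\bar f$ for the $w$-face of $f$ computed in $X$. If $t$ is a coordinate system, then so is $\bar t=(\bar t_1,\dots,\bar t_n)$, and $\bar f$ is obtained from the $w$-face of $f$ in $t$ by substituting $\bar t$ for $t$. A mutation of $t$ with factor $\phi$ induces a mutation of $\bar t$ with factor $\bar\phi$.
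\end{lemma}

\begin{proof}
Let $w$ be a weight for $X$ and suppose that $\bar t$ is a coordinate system. Its entries are algebraically independent, so the terms of least valuation in $\sum c_at^a$ cannot cancel. Hence $w$ is a weight for $t$, and $\bar f$ is as stated. A mutation of $t$ replaces $\bar t_k$ by $\bar\phi/\bar t_k$, so we may continue by induction. The roles of $X$ and $t$ can be reversed.
\end{proof}

Let $\rho$ be an integer-valued weight, and let $\pi$ be a $\rho$-homogeneous prime of $L(t)$. Decompose $f\in L(t)$ as $\sum f_j$, with $f_j$ of $\rho$-degree $j$, and set
\[
v_{\rho,\pi}(f)=\min_j\,(j+\ord_\pi f_j).
\]
This extends to a valuation of $\F$, which we call a \emph{divisor}. It takes the values $\rho(t_i)$ on the $t_i$. The divisors $v_{0,\pi}=\ord_\pi$ are the \emph{primes of $t$}. We allow $\pi$ to be a prime of $R$.

\begin{lemma}\label{lem:divisors}
If $R$ has characteristic zero, the set of divisors is the same for all coordinate systems.
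\end{lemma}

\begin{proof}
First let $\pi\in R$ and $v=v_{\rho,\pi}$. Then $v(\sum c_at^a)=\min_av(c_at^a)$. In particular $v(\sum f_jt_k^j)=\min_jv(f_jt_k^j)$ whenever the $f_j$ are rational functions of the other entries. The same then holds with $\phi/t_k$ in place of $t_k$, so $v$ keeps its form under mutation.

The remaining divisors are trivial on $K$. We claim that they are exactly the divisorial valuations of $\F/K$, with value group $\Z$, along which $\Omega=d\log t_1\wedge\dots\wedge d\log t_n$ has order zero. This suffices, since $\Omega$ is independent of the coordinate system up to sign.

We use the following standard fact~\cite[Section~5]{JM}. If a divisorial valuation $v$ has a centre on a smooth variety, and $z_1,\dots,z_c$ are regular parameters at that centre, then its log discrepancy satisfies $a(v)\ge\sum v(z_i)$. Equality holds if and only if $v$ is monomial in $z_1,\dots,z_c$.

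After a monomial change, $v(t_1)=e\ge0$ and $v(t_i)=0$ for $i>1$. If $e=0$, then $v$ has a centre on the torus and $\Omega$ has order $a(v)-1$. This is zero exactly when $c=1$, that is, when $v=\ord_\pi$. If $e>0$, use $\mathbb A^1\times\mathbb G_m^{n-1}$ and $z_1=t_1$. The order of $\Omega$ is $a(v)-e-1$. It is zero exactly when $c=2$ and $v$ is monomial in $z_1,z_2$ with $v(z_2)=1$. We may take $z_2$ to be a prime $\pi(t_2,\dots,t_n)$, and the condition then says that $v=v_{\rho,\pi}$.
\end{proof}

From here to the end of Section~\ref{sec:pos}, $R$ and $R_+$ are as in Theorem~\ref{thm:main}. Note that $R_+$ contains all positive units. The \emph{orthant} is the set of $n$-tuples of positive elements of the real closure of $K$. A Laurent polynomial is \emph{definite} if all its faces, including itself, are positive on the orthant. A nonzero Laurent polynomial with coefficients in $R_+$ is definite.

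\begin{lemma}\label{lem:definite}
Every factor of a definite Laurent polynomial is definite up to sign. If $t'$ is a mutation of $t$ with definite factor, then an element of $L(t)\cap L(t')$ is definite in $t$ if and only if it is definite in $t'$.
\end{lemma}

\begin{proof}
No face of a factor $g$ vanishes on the orthant, so each has constant sign. Substituting $s^{w_i}t_i$ for $t_i$, with $w$ integral and $s>0$ small, shows that $\ini_wg$ has the sign of $g$. For the second claim, Lemma~\ref{lem:weights} shows that the $w$-faces in $t$ and $t'$ correspond under $t_kt_k'=\ini_w\phi$. This substitution is a bijection of the orthant.
\end{proof}

\section{Linear LP algebras}\label{sec:linear}

We need only the following properties of LP algebras~\cite{LP1}. Adjacent clusters are related by $x_kx_k'=\hat F_k$. Here $\hat F_k$ is a Laurent monomial times a prime of $L(\x)$, and it does not involve $x_k$. Thus clusters are coordinate systems. The algebra $\A$ generated by the cluster variables lies in $\U=\bigcap_\x L(\x)$, where $\x$ runs over all clusters. We fix one representative of each cluster variable modulo $R^\times$. Finite type implies that there are finitely many of them.

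For the seed~\eqref{eq:seed}, put $X_0=1$ and $y_i=F_i/X_i$. Let $M$ be the $n\times n$ matrix with diagonal entries $y_i$ and off-diagonal entries $-b_{ij}$, and let $M_I$ denote its principal submatrices. Draw an edge $i\to j$ on $\{0,\dots,n\}$ whenever $b_{ij}\ne0$. A \emph{closed class} is a strongly connected component $C\ne\{0\}$ that no edge leaves. For such a class, $M_C$ annihilates $(X_j)_{j\in C}$. For $i\in C$, set $Z_{C,i}=\det M_{C\setminus\{i\}}/X_i$.

\begin{theorem}[{\cite[Theorem~1.1 and Sections~3--4]{Da}}]\label{thm:daisey}
In any LP algebra, every cluster variable is prime in $\U$, and $\U^\times=R^\times$. A linear LP algebra is of finite type, and its elements $y_i$ and $Z_{C,i}$ lie in $\U$.
\end{theorem}

A Laurent polynomial has \emph{width one} if, for some integer-valued weight, the degrees of its terms form a set $\{j,j+1\}$.

\begin{definition}
A nonzero Laurent polynomial is \emph{thin} if its coefficients lie in $R_+$, and each prime factor of each of its faces either has width one or is associated to a prime of $R$ that lies in $R_+$.
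\end{definition}

The nonzero $b_{ij}$ are thin, and so are faces and products of thin polynomials. Suppose that $\alpha,\beta$ are thin or zero and do not involve the coordinate $s$. Then
\begin{equation}\label{eq:thin}
\alpha+\beta s^{\pm1}\ \text{ is thin or zero.}
\end{equation}
Indeed, a prime factor of one of its faces either has width one in $s$, or divides a face of $\alpha$ or of $\beta$.

An \emph{activation sequence} is a list $\sigma=(i_1,\dots,i_r)$ of distinct elements of $[n]$. Write $\sigma_a=(i_1,\dots,i_a)$ and $N_a=\{i_1,\dots,i_a\}$, and let $\sigma i$ denote $\sigma$ followed by $i$. The next definition isolates the features of the activation formulae of~\cite{LP2,Gl} that survive passage to faces.

\begin{definition}
Let $(Y_\sigma)$ be a family in $\F^\times$ indexed by activation sequences, with $Y_\varnothing=1$. Let $t_\sigma$ consist of $Y_{\sigma_1},\dots,Y_{\sigma_r}$ and the $X_j$ with $j\in[n]\setminus N_r$. Let $\X$ consist of all $X_i$ and all $Y_\sigma$. The family is a \emph{triangular system} if the following hold for every $\sigma$.
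\begin{enumerate}
\item[(T1)] For $i\in[n]\setminus N_r$, the element $G_{\sigma,i}=X_iY_{\sigma i}$ is thin in $t_\sigma$. It has the form $\sum g_jX_j$, where $j$ runs over $\{0,\dots,n\}\setminus(N_r\cup\{i\})$ and $g_j\in R[Y_{\sigma_1}^{\pm1},\dots,Y_{\sigma_r}^{\pm1}]$.
\item[(T2)] $\X\subseteq L(t_\sigma)$.
\end{enumerate}
\end{definition}

By (T1), $t_{\sigma i}$ is a mutation of $t_\sigma$. Hence every $t_\sigma$ is a coordinate system.

\begin{lemma}\label{lem:exists}
Under the hypotheses of Theorem~\ref{thm:main}, there is a triangular system with $\X\subseteq\U$.
\end{lemma}

\begin{proof}
Fix $\sigma$. For each closed class $C\subseteq N_r$, let $i_C$ be its last element in $\sigma$, and add $1$ to $F_{i_C}$. Let $M^\sigma$ be the matrix of the modified polynomials, and set $Y_\sigma=\det M^\sigma_{N_r}$. Then $Y_{\sigma_a}=\det M^\sigma_{N_a}$ for all $a$. Let $N'$ be $N_r$ with these classes removed. Block triangularity and $\det M_C=0$ give
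\begin{equation}\label{eq:Y}
Y_\sigma=\det M_{N'}\prod_{C\subseteq N_r}Z_{C,i_C},
\end{equation}
which lies in $\U$ by Theorem~\ref{thm:daisey}.

Now eliminate $X_{i_1},X_{i_2},\dots$ in turn from the modified equations. Let $b^{(0)}_{ij}$ be their coefficients, with $b_{ii}^{(0)}=0$. The pivots $u_a=Y_{\sigma_a}/Y_{\sigma_{a-1}}$ and the successive coefficients satisfy
\begin{gather}
u_a=M^\sigma_{i_ai_a}-b^{(a-1)}_{i_ai_a},\qquad
X_{i_a}u_a=\sum_{j\notin N_a}b^{(a-1)}_{i_aj}X_j,\label{eq:pivot}\\
b^{(a)}_{ij}=b^{(a-1)}_{ij}+b^{(a-1)}_{ii_a}\,b^{(a-1)}_{i_aj}\,u_a^{-1}\qquad(i,j\notin N_a),\label{eq:schur}
\end{gather}
where $j=0$ is included.

Assume inductively that $t_{\sigma_{a-1}}$ is a coordinate system. By~\eqref{eq:thin} and~\eqref{eq:schur}, each $b^{(a-1)}_{ij}$ is thin or zero as a Laurent polynomial in $u_1,\dots,u_{a-1}$. For $i\neq j$, it is nonzero exactly when the modified graph has a path from $i$ to $j$ with interior in $N_{a-1}$. That graph has no closed class inside $N_a$, so some path from $i_a$ leaves $N_a$. The sum in~\eqref{eq:pivot} is therefore nonzero, and it is thin by~\eqref{eq:thin}. This proves (T1).

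Back substitution in~\eqref{eq:pivot} puts every $X_i$ in $L(t_\sigma)$. If $i_a=i_C$, the sum in~\eqref{eq:pivot} equals $1$, so $X_{i_C}$ is a unit of this ring. Whenever $X_i$ is a unit, $y_i=F_i/X_i$ lies in $L(t_\sigma)$. Otherwise $i=i_a$ is an unmodified vertex, and $y_i=u_a+b^{(a-1)}_{ii}$ again lies in $L(t_\sigma)$. Finally, every closed class $C$ contains some $j$ for which $X_j$ is a unit. The columns of $\adj M_C$ are proportional to $(X_k)_{k\in C}$, so $Z_{C,i}=(\adj M_C)_{ji}/X_j\in L(t_\sigma)$. Formula~\eqref{eq:Y}, applied to arbitrary sequences, now gives (T2).
\end{proof}

\section{Charts}\label{sec:charts}

Fix any triangular system. The first lemma is a version for weights of the maximal-degree argument in~\cite[Section~5]{Da}.

\begin{lemma}\label{lem:signs}
For every weight $w\ne0$ there are $x,x'\in\X$ with $w(x)>0>w(x')$.
\end{lemma}

\begin{proof}
Suppose that $w\le0$ on $\X$, and choose $\sigma=(i_1,\dots,i_n)$ with $w(X_{i_1})\le\dots\le w(X_{i_n})\le0$. If $w$ vanishes on $Y_{\sigma_1},\dots,Y_{\sigma_{a-1}}$, then (T1) gives $w(X_{i_a}Y_{\sigma_a})\ge w(X_{i_a})$. Hence $w(Y_{\sigma_a})=0$. Thus $w$ vanishes on $t_\sigma$, and $w=0$. This proves that $x$ exists. To find $x'$, apply this to the opposite weight in the coordinates $X$, and use $\X\subseteq L(X)$.
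\end{proof}

\begin{definition}
A \emph{chart} is a coordinate system reached from $X$ by mutations with definite factors and monomial changes with positive coefficients, in such a way that every Laurent ring along the way contains $\X$.
\end{definition}

Each $t_\sigma$ is a chart. Every element of $\X\setminus\{1\}$ is an entry of some $t_\sigma$, so by Lemma~\ref{lem:definite} the elements of $\X$ are definite in every chart.

\begin{lemma}\label{lem:factor}
Let $t'$ be a mutation of a chart $t$ with factor $\phi$, and suppose that $\X\subseteq L(t')$. Then $\phi$ divides a face in $t$ of an element of $\X$. In particular, $\phi$ is definite up to sign.
\end{lemma}

\begin{proof}
Let $t_k$ be the mutated entry. By Lemma~\ref{lem:signs}, some $x\in\X$ has lowest $t_k$-degree $-j<0$. Since $x\in L(t')$, the coefficient of $t_k^{-j}$ in $x$ is divisible by $\phi^j$.
\end{proof}

A weight $w$ is a \emph{symmetry} if every element of $\X$ is $w$-homogeneous in the coordinates $X$. In those coordinates the symmetries form a rational subspace of $\R^n$. We call its codimension the \emph{dimension} of the system.

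Faces and factors of homogeneous polynomials are homogeneous. So Lemma~\ref{lem:factor} and induction show that the entries of every chart are homogeneous for every symmetry. The symmetries therefore define the same grading in all charts. Let $L(t)^0\subseteq L(t)$ be the Laurent subring of degree zero. Its fraction field $\F^0$ does not depend on the chart $t$.

\begin{lemma}\label{lem:degenerate}
For any weight $w$, the faces $(\bar Y_\sigma)$ form a triangular system, and $\bar t$ is a chart of it whenever $t$ is a chart of the original system. If $w$ is not a symmetry, the new system has smaller dimension.
\end{lemma}

\begin{proof}
We have $\bar X_i=X_i$. Conditions (T1) and (T2), and definiteness, pass to faces by Lemma~\ref{lem:weights}. The new symmetries include $w$ and all the old ones.
\end{proof}

Call a divisor $v$ \emph{regular} if $v\ge0$ on $\X$. Call it \emph{special} if, in addition, $v(x)>0$ for some $x\in\X$. Every prime of a chart is regular.

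\begin{lemma}\label{lem:finite}
Let $v$ be a regular divisor, written as $v_{\rho,\pi}$ in a chart. If $\rho\ne0$, then $v$ is special and $\pi$ divides $\ini_\rho x$ for some $x\in\X$. There are finitely many special divisors, and finitely many rings $L(t)$ with $t$ a chart.
\end{lemma}

\begin{proof}
For $x\in\X$ we have
\[
\rho(x)\le v(x)\le\rho(x)+\ord_\pi\ini_\rho x.
\]
Together with Lemma~\ref{lem:signs}, this proves the first assertion.

Now work in the chart $X$. If $v$ is special, then $\pi$ divides one of the finitely many faces of elements of $\X$. The inequality also bounds $\min_{x\in\X}\rho(x)$ from below, uniformly in $v$. This function of $\rho$ is continuous, positively homogeneous and negative away from $0$, so $\rho$ is bounded. Hence there are finitely many special divisors.

By Lemma~\ref{lem:divisors} and the first assertion, a regular divisor that is not special is a prime of every chart. The ring $L(t)$ is determined by its primes, so it is determined by which special divisors are among them.
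\end{proof}

\section{Laurent positivity}\label{sec:pos}

For $f,f'\in\F^\times$, say that $f'$ \emph{improves} $f$ in either of two cases:
\begin{itemize}
\item $w(f')\le w(f)$ for all weights $w$, with strict inequality for some $w$;
\item $f'=cf$ for a nonunit $c\in R$.
\end{itemize}
This relation has no cycles modulo $R^\times$. So a nonempty set that is finite modulo $R^\times$ has a member that no other member improves.

\begin{remark}\label{rem:improve}
If $f'/f$ is a nonunit of some $L(t)$ and has nonzero constant term, then $f'$ improves $f$. The first case occurs when $f'/f$ has several terms, and the second when it has only one.
\end{remark}

\begin{proposition}\label{prop:key}
In every chart of a triangular system, every definite factor of an element of $\X$ has coefficients in $R_+$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:definite}, it is enough to treat prime factors. We argue by induction on the dimension of the system. By Lemma~\ref{lem:degenerate} we may assume the following, which is vacuous in dimension zero.
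\begin{itemize}
\item[$(*)$] If $w$ is not a symmetry and $x\in\X$, then in every chart the definite factors of $\ini_wx$ have coefficients in $R_+$.
\end{itemize}

Fix a special divisor $P$. Let $\B$ be the set of quotients $t^a/p$ such that $t$ is a chart, $p$ is a definite prime of $L(t)$ with $\ord_p=P$, and the coefficient of $t^a$ in $p$ is not in $R_+$. We must show that $\B$ is empty, so suppose otherwise. By Lemma~\ref{lem:finite}, $\B$ is finite modulo $R^\times$. Choose $f=t^a/p\in\B$ that no member of $\B$ improves.

The prime $p$ divides an element of $\X$, so it is homogeneous for the symmetries. Also, $t^a$ is one of its monomials. Therefore
\begin{equation}\label{eq:f}
f\in\F^0\qquad\text{and}\qquad w(f)\ge0\ \text{ for every weight }w.
\end{equation}

\medskip
\noindent\emph{Step 1: the poles of $f$.}
We show that every regular divisor $v$ with $v(f)<0$ agrees with $P$ on $\F^0$. Write $v=v_{\rho,\pi}$ in the chart $t$. If $\rho$ is a symmetry, then $v$ agrees with $\ord_\pi$ on $\F^0$. So $\pi$ is associated to $p$, and the claim holds.

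Suppose that $\rho$ is not a symmetry. By Lemma~\ref{lem:finite} and $(*)$, we may take $\pi$ to have coefficients in $R_+$. In particular, $\pi$ is not associated to $p$.

We may assume that $\rho$ is primitive. Indeed, write $\rho=m\rho_0$ with $\rho_0$ primitive and $m\ge1$. For $g\in L(t)$, the function $s\mapsto v_{s\rho_0,\pi}(g)$ is concave and is nonnegative at $s=0$. So $v_{\rho_0,\pi}$ is regular. The function $s\mapsto v_{s\rho_0,\pi}(f)$ is convex, vanishes at $0$ and is negative at $m$. So it is negative at $1$.

After a monomial change, $\rho$ is the degree in $t_1$, and $\pi$ does not involve $t_1$. Let $t'$ be the mutation with $t_1'=\pi/t_1$. Regularity of $v$ says exactly that $\X\subseteq L(t')$, so $t'$ is a chart. Write $p=\sum_i\alpha_it_1^i$ and $e=v(p)$. Then
\[
p'=\pi^{-e}p=\sum_i\alpha_i'(t_1')^{-i},\qquad\text{where}\quad\alpha_i=\pi^{e-i}\alpha_i',
\]
lies in $L(t')$ and is not divisible by $\pi$ there. Since $L(t)[\pi^{-1}]=L(t')[\pi^{-1}]$, it is a prime of $L(t')$ with $\ord_{p'}=P$. It divides an element of $\X$ and is positive on the orthant, so it is definite.

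Let $j$ be the degree of $t^a$ in $t_1$. The inequality $v(f)<0$ means that $j<e$. So $\alpha_j=\pi^{e-j}\alpha_j'$, where $\pi^{e-j}$ has coefficients in $R_+$. Hence some monomial $\mu$ has a coefficient outside $R_+$ in $\alpha_j'$, and is such that $t^a$ occurs in $\pi^{e-j}\mu t_1^j$. Then
\[
f'=\frac{\mu\,(t_1')^{-j}}{p'}=\frac{\pi^{e-j}\mu t_1^j}{t^a}\,f
\]
belongs to $\B$, and it improves $f$ by Remark~\ref{rem:improve}. This contradiction proves the claim.

\medskip
\noindent\emph{Step 2: the denominator of $f$ in the charts $t_\sigma$.}
Write $f=\theta_\sigma/p_\sigma$ in lowest terms in $L(t_\sigma)^0$. If $p_\sigma$ were a unit, then~\eqref{eq:f} would force $f\in R$. The equation $t^a=fp$ would then make $p$ a unit, which it is not.

Each prime factor of $p_\sigma$ defines a regular divisor at which $f$ has a pole. By Step~1, this divisor agrees with $P$ on $\F^0$. Since $P(f)=-1$, it follows that $p_\sigma$ is prime. Put $P_\sigma=\ord_{p_\sigma}$.

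We claim that $p_\sigma$ divides $G_{\sigma,i}$ for some $\sigma$ and $i$. If it does not divide $G_{\sigma,i}$, then $P_\sigma$ is a prime of $t_{\sigma i}$ at which $f$ has a pole, so $P_{\sigma i}=P_\sigma$. If the claim failed, all the $P_\sigma$ would therefore equal a single divisor $Q$. Each element of $\X$ is a unit of some $L(t_\sigma)$, so $Q$ would not be special. By Lemma~\ref{lem:finite}, $Q$ would then be a prime of $t$. Since $Q(f)<0$, this gives $Q=P$, although $P$ is special. The claim follows.

\medskip
\noindent\emph{Step 3: passing to a face.}
Take $\sigma$ as in Step~2. Since $G_{\sigma,i}$ is thin, there are two cases.

Suppose that $p_\sigma$ is associated to a prime $q$ of $R$ lying in $R_+$. Then $P(q)=P_\sigma(q)=1$. So $p$ is the product of $q$, a positive unit and a monomial. Its only coefficient lies in $R_+$, contrary to $f\in\B$.

Otherwise, some weight $\rho$ gives the terms of $p_\sigma$ exactly two degrees, $j$ and $j+1$. Apply~\eqref{eq:f} to $\rho$ and to its opposite in the chart $t_\sigma$. It follows that every term of $\theta_\sigma$ has degree $j$ or $j+1$. Hence one of these two weights, say $w$, satisfies $w(f)=0$. It is not a symmetry, because $p_\sigma\in L(t_\sigma)^0$ is not $w$-homogeneous.

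Back in the chart $t$, the equation $w(f)=0$ says that $t^a$ is a monomial of $\ini_wp$. This face is a definite factor of $\ini_wx$ for some $x\in\X$. By $(*)$, the coefficient of $t^a$ in $p$ lies in $R_+$. This again contradicts $f\in\B$, so $\B$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Use the triangular system of Lemma~\ref{lem:exists}. The Laurent ring of every cluster contains $\X$. By Lemma~\ref{lem:factor} and induction along mutation sequences, every cluster becomes a chart after changing the signs of some of its entries. By Lemma~\ref{lem:definite}, each cluster variable is then definite in every cluster. In particular, its sign does not depend on the seed used to choose it.

Let $z$ belong to a cluster $\x'$, and let $\x$ be any cluster. A prime factor of $z$ in $L(\x)$ defines a regular divisor that is not a prime of $\x'$. This divisor is special by Lemma~\ref{lem:finite}, so the factor divides an element of $\X$. By Proposition~\ref{prop:key}, $z$ is a product of Laurent polynomials in $\x$ with coefficients in $R_+$.
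\end{proof}

\section{Cluster monomials}\label{sec:basis}

In this section $R$ is any UFD. The comparison of Newton polytopes in part~(2) below is due to Cao~\cite{Ca}, who used it to prove linear independence when the mutations are subtraction-free. Over a field, Fei~\cite{Fe} constructs bases of $\U$ from smallest Newton polytopes. Part~(2) is close to both works, and we include a proof because we need it over $R$.

\begin{theorem}\label{thm:finite}
Let $\A$ be an LP algebra of finite type.
\begin{enumerate}
\item Its cluster complex is the boundary complex of a simplicial polytope.
\item The cluster monomials form an $R$-basis of $\A=\U$. The coefficient of a cluster monomial $m$ in $f\in\A$ equals the coefficient of $m$ in the Laurent expansion of $f$ in any cluster containing the variables of $m$.
\item Let $S\subseteq R$ be a subsemiring containing the coefficients of all exchange relations $x_kx_k'=\hat F_k$. Then every cluster variable has coefficients in $S$ in every cluster.
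\end{enumerate}
\end{theorem}

\begin{proof}
(1) Choose a weight $\nu$ whose values on $X_1,\dots,X_n$ are linearly independent over $\mathbb Q$. Its value group $\Lambda$ is free of rank $n$, and by Lemma~\ref{lem:weights} every cluster gives a basis of $\Lambda$. So each nonzero $f\in L(\x)$ has a unique \emph{leading monomial} $\x^a$, characterised by $\nu(\x^a)=\nu(f)$.

Consider the finitely many pairs $(z,\x)$ in which the cluster variable $z$ is not in the cluster $\x$. By Theorem~\ref{thm:daisey}, $z$ is a nonunit of $L(\x)$. Let $\x^a$ be its leading monomial. Every weight satisfies $w(z)\le w(\x^a)$. If $z$ has several terms, choose a weight for which this is strict. Otherwise $z=c\,\x^a$, and we choose a prime $q$ of $R$ dividing $c$.

Let $h=N\sum w-\sum\ord_q$, summed over these choices, with $\ord_q$ computed in $L(X)$. For large $N$, the homomorphism $h\colon\F^\times\to\R$ satisfies $h(z)<h(\x^a)$ for all pairs. Define
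\[
\Pi=\{\ell\in\operatorname{Hom}(\Lambda,\R):\ell(\nu(z))\ge h(z)\text{ for every cluster variable }z\}.
\]
For a cluster $\x$, let $\ell_\x$ be the point at which equality holds for all $z\in\x$. All the other inequalities are strict there, so $\ell_\x$ is a simple vertex of $\Pi$. Its $n$ edges end at the vertices of the $n$ adjacent clusters. The graph of a pointed polyhedron is connected, so $\Pi$ has no other vertices and no unbounded edges. Thus $\Pi$ is a simple polytope, and its dual has the required boundary.

(2) Suppose that a cluster monomial $m$ of $\x$ occurs in the expansion in $\x$ of a cluster monomial $m'$ of $\x'$. Then $w(m')\le w(m)$ for all weights. Reading this in $\x'$ gives $m=cm'$ with $c\in R$. Since $m'\in L(\x)$, the element $c$ is a unit, and $m=m'$ by primality.

Choose a cluster for each cluster monomial $m$, and let $c_m(f)$ be the coefficient of $m$ in the expansion of $f\in\U$ in that cluster. We have shown that $c_m(m')=\delta_{m,m'}$, which gives linear independence. Only finitely many $c_m(f)$ are nonzero, and $g=f-\sum c_m(f)m$ satisfies $c_m(g)=0$ for all $m$.

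Suppose that $g\ne0$. The normal fan of $\Pi$ is complete, and each maximal cone is spanned by a basis $\nu(\x)$ of $\Lambda$. So $\nu(g)=\nu(m)$ for some cluster monomial $m$. Then $m$ is the leading monomial of $g$ in its chosen cluster, contrary to $c_m(g)=0$. Hence $f=\sum c_m(f)m$, whichever clusters were chosen.

(3) Suppose that a cluster variable $z$ has a coefficient outside $S$ at some monomial $\x^a$. Among the finitely many such monomials, over all clusters, choose one that no other improves. If $a\ge0$, the coefficient is $0$ or $1$ by~(2). So $a_k=-j<0$ for some $k$.

Let $\x'$ be the adjacent cluster in direction $k$. The coefficient of $x_k^{-j}$ in $z$ is $\hat F_k^j$ times the coefficient of $(x_k')^j$. Hence some monomial of $\x'$ has a coefficient outside $S$ in $z$, has degree $j$ in $x_k'$, and contains $\x^a$ in its expansion in $\x$. It improves $\x^a$ by Remark~\ref{rem:improve}, a contradiction.
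\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The algebra is of finite type by Theorem~\ref{thm:daisey}. By Theorem~\ref{thm:finite}(2), the cluster monomials form a basis, and each coefficient in this basis is a Laurent coefficient in some cluster. This gives one implication, and Theorem~\ref{thm:main}(1) gives the other.
\end{proof}

Theorems~\ref{thm:daisey} and~\ref{thm:finite}(1) show that every linear LP algebra has a polytopal cluster complex, with no condition on its coefficients. Our arguments rely on finiteness throughout, and we do not know whether Theorem~\ref{thm:finite}(3) holds in infinite type.

\begin{thebibliography}{GHKK}

\bibitem[Ca]{Ca} {\sc P.~Cao:}
Linear independence of global monomials on positive spaces.
arXiv:2608.30907.

\bibitem[Da]{Da} {\sc O.~Daisey:}
Linear Laurent phenomenon algebras are of finite type.
arXiv:2610.17441.

\bibitem[DKW]{DKW} {\sc G.~Z.~Dantas e Moura, R.~C.~Telekicherla Kandalam, and D.~Woodruff:}
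Cluster monomials in graph Laurent phenomenon algebras.
Algebraic Combinatorics 8 (2025), no.~4, 997--1019.

\bibitem[Fe]{Fe} {\sc J.~Fei:}
Theta functions and intrinsic mirrors of Laurent phenomenon algebras.
arXiv:2611.32571.

\bibitem[FZ]{FZ} {\sc S.~Fomin and A.~Zelevinsky:}
Cluster algebras. I. Foundations.
J. Amer. Math. Soc. 15 (2002), no.~2, 497--529.

\bibitem[Gl]{Gl} {\sc R.~Glew:}
Positivity for graph Laurent phenomenon algebras.
arXiv:2610.08914.

\bibitem[GP]{GP} {\sc R.~Glew and P.~Pylyavskyy:}
Cycle popping and positivity in linear Laurent phenomenon algebras.
arXiv:2611.31443.

\bibitem[GHKK]{GHKK} {\sc M.~Gross, P.~Hacking, S.~Keel, and M.~Kontsevich:}
Canonical bases for cluster algebras.
J. Amer. Math. Soc. 31 (2018), no.~2, 497--608.

\bibitem[JM]{JM} {\sc M.~Jonsson and M.~Musta\c{t}\u{a}:}
Valuations and asymptotic invariants for sequences of ideals.
Ann. Inst. Fourier 62 (2012), no.~6, 2145--2209.

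\bibitem[LP1]{LP1} {\sc T.~Lam and P.~Pylyavskyy:}
Laurent phenomenon algebras.
Cambridge J. Math. 4 (2016), no.~1, 121--162.

\bibitem[LP2]{LP2} {\sc T.~Lam and P.~Pylyavskyy:}
Linear Laurent phenomenon algebras.
Int. Math. Res. Not. IMRN 2016, no.~10, 3163--3203.

\bibitem[LS]{LS} {\sc K.~Lee and R.~Schiffler:}
Positivity for cluster algebras.
Ann. of Math. (2) 182 (2015), no.~1, 73--125.

\end{thebibliography}
\end{document}
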